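\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\ot}{\otimes}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\bL}{\mathbf L}
\newcommand{\bx}{\mathbf x}
\newcommand{\bg}{\mathbf g}
\newcommand{\bi}{\mathbf i}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\ol}{\overline}

\title{Two copies suffice for the tensorization of quantum hypercontractivity and the logarithmic Sobolev inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
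\maketitle

\begin{abstract}
We show that hypercontractivity (HC) of an arbitrary product of quantum Markov semigroups on matrix algebras is controlled by the product of each factor with its own complex conjugate. For every integer $p\ge2$, the quantity $\|\Phi\ot\ol\Phi\|_{2\to p}$ is exactly multiplicative on completely positive maps. In particular, any number $n\ge2$ of copies of a real semigroup has the same time to contraction as two copies. For reversible semigroups, the log-Sobolev (LS) constant of any product is at least $2/(3\ln2)>0.96$ times the smallest of the two-copy constants, whatever the number of factors, their dimensions and their stationary states. The proofs rest on a multiplicativity theorem for the injective norm of positive semidefinite tensors.
\end{abstract}

\section{Introduction}

A Markov semigroup $e^{-t\cL}$ is hypercontractive (HC) if, for $1<q<p$, it becomes a contraction from $L^q$ to $L^p$ after a finite time \cite{Nelson}. Gross \cite{Gross} identified the infinitesimal form of this property as the logarithmic Sobolev (LS) inequality. For a reversible classical semigroup with LS constant $\alpha$,
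\[
\|e^{-t\cL}\|_{q\to p}\le1\qquad\text{whenever}\qquad t\ge\frac1{4\alpha}\ln\frac{p-1}{q-1}.
\]
Both properties owe much of their use to tensorization: the LS constant of a product is the smallest LS constant of a factor \cite{Gross,DS}. An estimate for one small system therefore holds for any number of independent systems.

The quantum theory was built by Olkiewicz and Zegarlinski \cite{OZ} and applied to mixing times by Kastoryano and Temme \cite{KT}. It has lacked a general tensorization theorem. The obstacle is that $q\to p$ norms of completely positive maps are not multiplicative \cite{WH,HW}. An entangled input can do better than every product input, and nothing seems to limit the number of factors over which entanglement is useful.

Beigi and King \cite{BK} proposed to use the completely bounded (CB) norm instead, which is multiplicative \cite{DJKR}, and they found the corresponding LS inequality. However, Bardet and Rouz\'e \cite{BR} showed that this inequality fails for nontrivial primitive semigroups unless a defect term is added. Defects accumulate in a product. The complete modified LS inequality does hold and does tensorize \cite{GR}, but it describes entropy decay and does not give HC.

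For HC itself, tensorization is known in special cases. These include unital qubit semigroups \cite{MO,King} and certain non-unital qubit semigroups \cite{BDR,BM}. Recently Dong, Gao, Ou, Yao and Zhou \cite{DGOYZ} treated a class of semigroups with a positivity property, which contains the qudit depolarizing semigroups. In that class they proved exact tensorization for integer exponents, and tensorization of the LS constant up to the factor $2/(3\ln2)$. For a general reversible semigroup with spectral gap $\lambda$ and stationary state $\sigma$, the best bounds we know for the LS constant of its powers are of order $\lambda/\ln\|\sigma^{-1}\|$, as in the theorem of Temme, Pastawski and Kastoryano \cite{TPK}. Such a bound can be wrong by a factor that grows with the dimension.

In this paper we give a tensorization theorem for all quantum Markov semigroups on matrix algebras with a faithful stationary state. In place of the CB norm we use
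\[
\|\Phi\|_{D,\,q\to p}=\|\Phi\ot\ol\Phi\|_{q\to p}^{1/2},
\]
where $\ol\Phi$ is the complex conjugate of $\Phi$. We prove that this \emph{doubled norm} is multiplicative for $q\in\{1,2\}$ and every integer $p\ge2$. Thus, for these exponents, once each factor is paired with its conjugate, no further entanglement helps. This determines the time to contraction of arbitrarily large products of such pairs exactly, and in the reversible case it determines their LS constant to within four percent. No multiplicative bound that treats $\Phi$ and $\ol\Phi$ alike can be smaller.

The conjugate map is the partner used in the counterexamples of Hayden and Winter \cite{HW} and of Hastings \cite{Hastings}. Hastings suggested that such pairs might have additive minimum output entropy. Fukuda and Nechita \cite{FN} found that products of Bell states are asymptotically optimal among fixed inputs to powers of certain random channels. Our theorem holds for every completely positive map and every input, in each finite dimension.

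The main step is to show that a certain optimization over $n$ copies has a maximizer which is invariant under permutations of the copies. Several of the tools are borrowed. The Cauchy--Schwarz inequality with a conjugate copy goes back to Haagerup and is the basis of Pisier's operator Hilbert space \cite{Pisier}. Estimating injective norms by moments is standard \cite{Harrow}, and the positivity of doubled tensor networks is familiar from \cite{CV}. Our use of random arrays is modelled on the theory of exchangeability \cite{Aldous} and its application to spin glasses \cite{Panchenko}. The passage from the exponent $3$ to the LS inequality, with its constant, is the one used in \cite{DGOYZ}.

Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:main} states the results. Section~\ref{sec:max} constructs the invariant maximizer, and the remaining sections deduce the theorems from it. An interpolation argument is recalled in the Appendix.

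\section{Preliminaries}\label{sec:prelim}

All Hilbert spaces are finite dimensional and come with an orthonormal basis. Tensor products carry the product basis, and a bar denotes entrywise complex conjugation. We write $\bL(\cH)$ for the operators on $\cH$, and $\|X\|_p=(\tr|X|^p)^{1/p}$ for the unnormalized Schatten norm. With the norm $\|\cdot\|_2$ and the basis of matrix units, $\bL(\cH)$ is itself a Hilbert space. The exponent conjugate to $p$ is $p'$.

\subsection{Weighted norms and the doubled norm}

For a positive definite matrix $\sigma$, put $\|X\|_{p,\sigma}=\|\sigma^{1/2p}X\sigma^{1/2p}\|_p$. The choice $\sigma=I/d$ gives the normalized norm used in \cite{BK}. Given a super-operator $\Phi$ and weights $\sigma,\omega$ on its input and output spaces, let
\[
\|\Phi\|_{q\to p}=\sup_{X\ne0}\frac{\|\Phi(X)\|_{p,\omega}}{\|X\|_{q,\sigma}} .
\]
This is the unweighted $q\to p$ norm of the map
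\begin{equation}\label{eq:hat}
\widehat\Phi(X)=\omega^{1/2p}\,\Phi\big(\sigma^{-1/2q}X\sigma^{-1/2q}\big)\,\omega^{1/2p},
\end{equation}
which is completely positive if $\Phi$ is. For completely positive maps the supremum is attained at a positive semidefinite $X$, for all $1\le q,p\le\infty$ \cite{Watrous,Audenaert}.

The conjugate of $\Phi$ is $\ol\Phi(X)=\ol{\Phi(\ol X)}$, and it carries the weights $\ol\sigma,\ol\omega$. A tensor product of maps carries the product weights. With these conventions we define
\[
\|\Phi\|_{D,\,q\to p}=\|\Phi\ot\ol\Phi\|_{q\to p}^{1/2}.
\]
Product inputs show that $\|\Phi\|_{q\to p}\le\|\Phi\|_{D,\,q\to p}$.

\subsection{Multilinear forms}

The injective norm of a $k$-linear form $T$ on Hilbert spaces $E_1,\dots,E_k$ is
\[
\|T\|=\max\big\{|T(x_1,\dots,x_k)|:\ \|x_1\|=\dots=\|x_k\|=1\big\}.
\]
If $S$ is a $k$-linear form on $F_1,\dots,F_k$, then $T\ot S$ is the $k$-linear form on the spaces $E_j\ot F_j$ which takes the value $T(x_1,\dots,x_k)S(y_1,\dots,y_k)$ at $(x_1\ot y_1,\dots,x_k\ot y_k)$. Clearly $\|T\ot S\|\ge\|T\|\|S\|$. The form $\ol T$ has the conjugate coefficients, and we put $\|T\|_D=\|T\ot\ol T\|^{1/2}$. We will use the following version of the operator Cauchy--Schwarz inequality \cite{Pisier}.

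\begin{lemma}\label{lem:CS}
$\|T\ot S\|\le\|T\|_D\|S\|_D$.
\end{lemma}

\begin{proof}
Take Schmidt decompositions $x_j=\sum_i s_{ji}\,e_{ji}\ot f_{ji}$ of unit vectors. For $\bi=(i_1,\dots,i_k)$ write $s_\bi=\prod_js_{ji_j}$ and $T(e_\bi)=T(e_{1i_1},\dots,e_{ki_k})$, and likewise $S(f_\bi)$. Then
\[
|(T\ot S)(x_1,\dots,x_k)|^2=\Big|\sum_\bi s_\bi T(e_\bi)S(f_\bi)\Big|^2
\le\sum_\bi s_\bi|T(e_\bi)|^2\ \sum_\bi s_\bi|S(f_\bi)|^2 .
\]
The first factor is the value of $T\ot\ol T$ at the unit vectors $\sum_is_{ji}\,e_{ji}\ot\ol{e_{ji}}$. The second is a value of $S\ot\ol S$ of the same kind.
\end{proof}

An operator $P$ on $\cH_1\ot\dots\ot\cH_k$ defines a form on the Hilbert spaces $\bL(\cH_j)$ by
\[
f_P(x_1,\dots,x_k)=\tr\big[P\,(x_1\ot\dots\ot x_k)\big].
\]
Thus $\|f_P\|$ is a maximum over matrices with $\|x_j\|_2=1$. After regrouping tensor factors, $f_P\ot f_Q=f_{P\ot Q}$. If we identify $E_j\ot E_j$ with $\bL(E_j)$ through the chosen basis, then
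\begin{equation}\label{eq:double}
T\ot\ol T=f_P,\qquad\text{where}\quad P=|v\rangle\langle v|,\quad |v\rangle=\sum_\bi\ol{T_\bi}\,|\bi\rangle ,
\end{equation}
and $T_\bi$ are the coefficients of $T$. So every doubled form comes from a positive semidefinite operator.

\section{Main results}\label{sec:main}

We begin with the statement for single maps.

\begin{defn}
A pair $(q,p)$ is \emph{admissible} if $q\in\{1,2\}$ and $p\in\{2,3,\dots,\infty\}$, or if $(p',q')$ has this form.
\end{defn}

\begin{thm}\label{thm:norm}
Let $(q,p)$ be admissible, and let $\Phi_1,\dots,\Phi_n$ be completely positive maps with arbitrary weights. Then
\begin{equation}\label{eq:mult}
\|\Phi_1\ot\dots\ot\Phi_n\|_{D,\,q\to p}=\prod_{i=1}^n\|\Phi_i\|_{D,\,q\to p}.
\end{equation}
In particular,
\[
\|\Phi_1\ot\dots\ot\Phi_n\|_{q\to p}\le\prod_{i=1}^n\|\Phi_i\ot\ol{\Phi_i}\|_{q\to p}^{1/2},
\qquad
\|(\Phi\ot\ol\Phi)^{\ot n}\|_{q\to p}=\|\Phi\ot\ol\Phi\|_{q\to p}^n .
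\]
\end{thm}

By a \emph{generator} we mean a super-operator $\cL$ such that $\Phi_t=e^{-t\cL}$ is unital and completely positive for $t\ge0$, together with a positive definite density matrix $\sigma$ satisfying $\tr\sigma\Phi_t(X)=\tr\sigma X$. We use $\sigma$ as both input and output weight. Each $\Phi_t$ is then a contraction for every norm $\|\cdot\|_{p,\sigma}$ \cite{OZ}. Hence $\|\Phi_t\|_{q\to p}$ is a continuous non-increasing function of $t$. It is at least $1$, because $\Phi_t(I)=I$. The \emph{time to contraction} is
\[
t_p(\cL)=\inf\{t\ge0:\ \|\Phi_t\|_{2\to p}\le1\}\in[0,\infty].
\]
Products of semigroups are generated by $\cL_1\boxplus\cL_2=\cL_1\ot\cI+\cI\ot\cL_2$, where $\cI$ is the identity super-operator. We write
\[
\cL^D=\cL\boxplus\ol\cL .
\]
A generator is \emph{real} if $\ol\cL=\cL$ and $\ol\sigma=\sigma$ in some basis. The next theorem does not assume reversibility.

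\begin{thm}\label{thm:time}
Let $p\ge3$ be an integer, let $\cL_1,\dots,\cL_n$ be generators, and let $\cL=\cL_1\boxplus\dots\boxplus\cL_n$. Then
\[
t_p(\cL)\le t_p(\cL^D)=\max_i\,t_p(\cL_i^D).
\]
If $\cL_0$ is real, then $t_p(\cL_0^{\boxplus n})=t_p(\cL_0\boxplus\cL_0)$ for every $n\ge2$.
\end{thm}

We now turn to the LS inequality. For $X>0$ let $\rho=(\sigma^{1/4}X\sigma^{1/4})^2$, and put
\[
\Ent(X)=\tr\rho(\ln\rho-\ln\sigma)-\tr\rho\,\ln\tr\rho,
\qquad
\mathcal E(X)=\langle X,\cL X\rangle_\sigma ,
\]
where $\langle X,Y\rangle_\sigma=\tr(X^*\sigma^{1/2}Y\sigma^{1/2})$.

\begin{defn}
The \emph{LS constant} $\alpha(\cL)$ is the largest $\alpha$ such that $\alpha\Ent(X)\le\mathcal E(X)$ for all $X>0$. The \emph{doubled LS constant} of $\cL$ is $\alpha(\cL^D)$.
\end{defn}

We call $\cL$ \emph{reversible} if it is self-adjoint for the inner product $\tr(\sigma X^*Y)$. It is then also self-adjoint for $\langle\cdot,\cdot\rangle_\sigma$ \cite{BDR}. When $\sigma=I/d$ this is the reversibility assumed in \cite{BK}. A reversible generator is \emph{primitive} if its kernel is $\mathbb CI$. The class of primitive reversible generators is closed under conjugation and under $\boxplus$. For such a generator $\alpha(\cL)>0$ \cite{TPK}, and by \cite[Corollary 17]{BDR}, for $1<q\le p<\infty$,
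\begin{equation}\label{eq:gross}
\|e^{-t\cL}\|_{q\to p}\le1\qquad\text{whenever}\qquad t\ge\frac1{4\alpha(\cL)}\ln\frac{p-1}{q-1}.
\end{equation}

\begin{thm}\label{thm:LS}
Let $\cL_1,\dots,\cL_n$ be primitive reversible generators and let $\cL=\cL_1\boxplus\dots\boxplus\cL_n$. Put $\alpha_D=\min_i\alpha(\cL_i^D)$ and $\kappa=2/(3\ln2)>0.96$. Then the following hold.
\begin{enumerate}
\item[\rm(i)] $\alpha(\cL)\ge\alpha(\cL^D)$, and $\kappa\,\alpha_D\le\alpha(\cL^D)\le\alpha_D$.
\item[\rm(ii)] For all $1<q\le p<\infty$,
\[
\|e^{-t\cL}\|_{q\to p}\le1\qquad\text{whenever}\qquad t\ge\frac1{4\kappa\,\alpha_D}\ln\frac{p-1}{q-1}.
\]
If $q'$ and $p$ are integers, the factor $\kappa$ can be omitted.
\end{enumerate}
\end{thm}

For a primitive reversible generator $\cL_0$ which is real, this gives
\[
0.96\,\alpha(\cL_0\boxplus\cL_0)\le\alpha(\cL_0^{\boxplus n})\le\alpha(\cL_0\boxplus\cL_0)\qquad\text{for all }n\ge2 .
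\]

These theorems are consequences of one result about multilinear forms, which we state separately.

\begin{thm}\label{thm:forms}
If $P$ and $Q$ are positive semidefinite, then $\|f_{P\ot Q}\|=\|f_P\|\,\|f_Q\|$. Consequently, $\|T\ot S\|_D=\|T\|_D\|S\|_D$ for all $k$-linear forms $T$ and $S$.
\end{thm}

The doubled norm of a form also turns out to be a completely bounded norm. The relevant operator space is Pisier's $OH$ \cite{Pisier}, with a separate ancilla for each argument of the form.

\begin{thm}\label{thm:OH}
For every $k$-linear form $T$,
\[
\|T\|_D=\sup\Big\|\sum_\bi T_\bi\,X_{1i_1}\ot\dots\ot X_{ki_k}\Big\|_\infty ,
\]
where the supremum is over families of rectangular matrices of any size such that $\|\sum_iX_{ji}\ot\ol{X_{ji}}\|_\infty\le1$ for each $j$.
\end{thm}

The difficulty in Theorem~\ref{thm:forms} is that $f_P$ is not concave, so a maximizer for $P^{\ot n}$ cannot be made symmetric by averaging it over permutations. For forms that do not come from a positive operator, the maximum can be exponentially larger in $n$ than the maximum over symmetric arguments. The next section shows that positivity excludes this.

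We close with some comments on the scope of the results.

First, the doubled norm is the best bound of its kind. Suppose that $N(\Phi)\ge\|\Phi\|_{q\to p}$, that $N$ is submultiplicative, and that $N(\ol\Phi)=N(\Phi)$. Then $\|\Phi\|_{D,\,q\to p}^2\le N(\Phi\ot\ol\Phi)\le N(\Phi)^2$. This applies to the CB norm. Unlike the LS constant of the CB norm, the doubled LS constant is positive for every primitive reversible generator. By Theorem~\ref{thm:LS}, it can be inserted, with the factor $\kappa$, in the mixing time bounds of \cite{KT} for a product of any size.

Second, the case $q=1$ of Theorem~\ref{thm:norm} says that the minimum output R\'enyi entropies of orders $2,3,\dots,\infty$ are additive on channels of the form $\Phi\ot\ol\Phi$. This is the analogue of Hastings' suggestion for these orders. The doubling cannot be omitted, by \cite{HW}. We make no claim about the von Neumann entropy.

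Third, the proof uses integer exponents in an essential way, and we do not know whether $\kappa$ can be replaced by $1$ in Theorem~\ref{thm:LS}. We also do not compare $\alpha(\cL^D)$ with $\alpha(\cL)$ beyond the inequality in (i). Our results reduce the tensorization problem to that comparison, which involves only two copies.

\section{Analysis of the maximizers}\label{sec:max}

Throughout this section we fix $n\ge1$ and a nonzero positive semidefinite operator $P$ on $\cH=\cH_1\ot\dots\ot\cH_k$. Let $\Sigma$ be the set of tuples $x=(x_1,\dots,x_k)$ with $x_j\in\bL(\cH_j^{\ot n})$ and $\|x_j\|_2=1$. It is a product of spheres, and $\dd x$ denotes its uniform probability measure. We regard $\bx=x_1\ot\dots\ot x_k$ as an operator on $\cH^{\ot n}$, and define
\[
f(x)=\tr(P^{\ot n}\bx),\qquad\theta(x)=|\tr\bx|,\qquad Y(x)=\ol{\tr\bx}\;\bx .
\]
Let $\cM\subset\Sigma$ be the set on which $|f|$ is largest. Let $\theta_0=\max_\cM\theta$, and let $\cM_0$ be the compact set of points of $\cM$ with $\theta=\theta_0$.

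\begin{lemma}\label{lem:positive}
If $x\in\cM$, then $(|x_1|,\dots,|x_k|)\in\cM$. Moreover $\theta_0>0$, and if $x\in\cM_0$ then each $x_j$ is a scalar multiple of a positive semidefinite matrix.
\end{lemma}

\begin{proof}
The polar decomposition of $\bx$ and the Cauchy--Schwarz inequality give
\[
|\tr(P^{\ot n}\bx)|^2\le\tr(P^{\ot n}|\bx|)\,\tr(P^{\ot n}|\bx^*|).
\]
Both factors on the right are values of $f$ on $\Sigma$. So for $x\in\cM$ both are maximal, which is the first claim. It follows that $\theta_0\ge\prod_j\tr|x_j|>0$. If $x\in\cM_0$, then $\prod_j|\tr x_j|=\theta_0\ge\prod_j\tr|x_j|$. Hence $|\tr x_j|=\tr|x_j|$ for every $j$, and $x_j$ is a phase times $|x_j|$.
\end{proof}

For $x\in\cM_0$ the operator $X(x)=\bx/\tr\bx=\theta_0^{-2}Y(x)$ is therefore a density matrix. We put
\[
\cO=\{X(x):\ x\in\cM_0\}.
\]
This is a compact set of density matrices on $\cH^{\ot n}$.

Now arrange $nm$ copies of $\cH$ in an array with $n$ rows and $m$ columns. For an operator $X$ on $\cH^{\ot n}$, the notation $X^{\ot m}$ means that a copy of $X$ acts on each \emph{column}. For an operator $\rho$ on $\cH^{\ot m}$, the notation $\rho^{\ot n}$ means that a copy of $\rho$ acts on each \emph{row}. Let $\cK_m$ be the convex cone generated by the operators $\rho^{\ot n}$, where $\rho$ runs over the density matrices on $\cH^{\ot m}$. The generating set is compact and consists of operators of trace one, so $\cK_m$ is closed.

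The next lemma turns an average of operators that are products over columns into a positive sum of operators that are products over rows.

\begin{lemma}\label{lem:wick}
For all integers $\ell,M\ge0$ and $m\ge1$,
\begin{equation}\label{eq:moment}
\int_\Sigma|f(x)|^{2\ell}\,\theta(x)^{2M}\,Y(x)^{\ot m}\,\dd x\ \in\ \cK_m .
\end{equation}
\end{lemma}

\begin{proof}
Let $L=m+\ell+M$. For each $j$, the integrand is a homogeneous polynomial of degree $L$ in the entries of $x_j$ and of degree $L$ in their conjugates. Up to a positive constant, the integral is therefore the expectation of the same polynomial at $g=(g_1,\dots,g_k)$, where the matrices $g_j\in\bL(\cH_j^{\ot n})$ have independent standard complex Gaussian entries. Put $\bg=g_1\ot\dots\ot g_k$.

Let $\Omega_j=\sum_a|a\rangle\ot|a\rangle\in\cH_j\ot\cH_j$. Summing over basis vectors $a,b$ of $\cH_j^{\ot n}$, we have
\[
\E\,[\,g_j\ot\ol{g_j}\,]=\sum_{a,b}|a\rangle\langle b|\ot|a\rangle\langle b|
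=\big(|\Omega_j\rangle\langle\Omega_j|\big)^{\ot n},
\]
where the last expression has one factor for each of the $n$ rows. By Wick's formula, on an array with $n$ rows and $2L$ columns,
\begin{equation}\label{eq:wick}
\E\big[\,\bg^{\ot L}\ot\ol\bg^{\,\ot L}\big]=\sum_\pi W_\pi^{\ot n}.
\end{equation}
Here $\pi=(\pi_1,\dots,\pi_k)$ runs over $k$-tuples of permutations of $\{1,\dots,L\}$. The operator $W_\pi$ on $\cH^{\ot2L}$ is the tensor product, over $j\le k$ and $r\le L$, of the operators $|\Omega_j\rangle\langle\Omega_j|$ acting on the factors $\cH_j$ in columns $r$ and $L+\pi_j(r)$. In particular $W_\pi\ge0$. The same $W_\pi$ occurs in every row.

Define $\Gamma:\bL(\cH^{\ot2L})\to\bL(\cH^{\ot m})$ by
\[
\Gamma(W)=\tr_{m+1,\dots,2L}\big[(I^{\ot m}\ot B)\,W\big],
\qquad
B=P^{\ot\ell}\ot I^{\ot M}\ot I^{\ot m}\ot\ol P^{\,\ot\ell}\ot I^{\ot M}.
\]
Since $B\ge0$ acts only on the factors that are traced out, $\Gamma$ is a positive map. Applying it to each row gives
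\[
\Gamma^{\ot n}\big(\bg^{\ot L}\ot\ol\bg^{\,\ot L}\big)
=f(g)^\ell\,(\tr\bg)^M\,\big(\ol{\tr\bg}\big)^{m+M}\,\ol{f(g)}^{\,\ell}\ \bg^{\ot m},
\]
which is the integrand of \eqref{eq:moment}. By \eqref{eq:wick} its expectation is $\sum_\pi\Gamma(W_\pi)^{\ot n}\in\cK_m$.
\end{proof}

Letting the exponents grow, we concentrate this average on the maximizers.

\begin{lemma}\label{lem:measure}
There is a probability measure $\nu$ on $\cO$ such that $\int X^{\ot m}\,\dd\nu(X)\in\cK_m$ for every $m\ge1$.
\end{lemma}

\begin{proof}
Let $\mathcal P$ be the set of probability measures $\mu$ on $\Sigma$ with $\int Y^{\ot m}\dd\mu\in\cK_m$ for all $m$. It is weakly compact, because $Y$ is continuous and the cones are closed.

For an integer $r\ge1$ put $F_r=|f|^r\theta$. This continuous function is positive on $\cM_0$. By Lemma~\ref{lem:wick} with $\ell=rM$, the probability measure proportional to $F_r^{2M}\dd x$ belongs to $\mathcal P$. Since $\dd x$ has full support, any weak limit point $\mu_r\in\mathcal P$ of these measures as $M\to\infty$ is supported on the set where $F_r$ is largest.

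At a point $x$ of that set, $|f(x)|^r\theta(x)\ge(\max|f|)^r\theta_0$. Hence
\[
\theta(x)\ge\theta_0,\qquad |f(x)|\ge\Big(\frac{\theta_0}{\max_\Sigma\theta}\Big)^{1/r}\max|f| .
\]
So any weak limit point $\mu\in\mathcal P$ of the $\mu_r$ as $r\to\infty$ is supported on $\cM_0$. There $Y=\theta_0^2X$, and we take $\nu$ to be the image of $\mu$ under $x\mapsto X(x)$.
\end{proof}

The advantage of a mixture of operators $\rho^{\ot n}$ is that more rows can be added to it. We use this to find a symmetric element of $\cO$.

\begin{lemma}\label{lem:symmetric}
The set $\cO$ contains a density matrix which is invariant under all permutations of the $n$ factors of $\cH^{\ot n}$.
\end{lemma}

\begin{proof}
Choose a measurement $\{w_s\}_{s\in A}$ on $\cH$, with $A$ finite, whose positive semidefinite elements $w_s$ span $\bL(\cH)$. For a density matrix $X$ on $\cH^{\ot n}$ let
\[
p_X(s_1,\dots,s_n)=\tr\big[X\,(w_{s_1}\ot\dots\ot w_{s_n})\big].
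\]
The map $X\mapsto p_X$ is injective and commutes with permutations. So it suffices to find a symmetric distribution in the compact set $\cO'=\{p_X:X\in\cO\}$.

\medskip\noindent\emph{Step 1: adding rows.}
Fix $R\ge n$ and $m\ge1$. By Lemma~\ref{lem:measure}, and by comparing traces, there is a finite convex combination of density matrices with
\begin{equation}\label{eq:twoways}
\int X^{\ot m}\,\dd\nu(X)=\sum_u\lambda_u\,\rho_u^{\ot n}.
\end{equation}
We construct a random $R\times m$ array with entries in $A$. Choose $u$ with probability $\lambda_u$. Given $u$, generate the $R$ rows independently, each by measuring the $m$ factors of a copy of $\rho_u$. Let $\hat\mu$ be the empirical distribution of the $m$ columns, which is a random probability measure on $A^R$.

Let $J\subset\{1,\dots,R\}$ have $n$ elements, listed in increasing order. The subarray formed by the rows in $J$ is distributed as the outcome of measuring the right side of \eqref{eq:twoways}. By the left side, it can equally be generated by choosing $X$ according to $\nu$, and then drawing $m$ independent columns from $p_X$. The marginal $\hat\mu_J$ is the empirical distribution of these columns. The empirical distribution of $m$ independent samples has mean square Euclidean distance at most $1/m$ from the distribution sampled. Since $p_X\in\cO'$, we obtain
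\[
\E\sum_J\operatorname{dist}(\hat\mu_J,\cO')^2\le\frac1m\binom Rn .
\]
For each $m$ choose a realization of $\hat\mu$ that satisfies this bound, and take a limit point as $m\to\infty$. This is a probability measure on $A^R$ all of whose marginals on $n$ coordinates lie in $\cO'$. Extend these measures arbitrarily to $A^{\mathbb N}$, and take a weak limit point as $R\to\infty$. We obtain a probability measure $\mu$ on $A^{\mathbb N}$, with coordinates $\xi_1,\xi_2,\dots$, such that the law of $(\xi_{i_1},\dots,\xi_{i_n})$ is in $\cO'$ for all $i_1<\dots<i_n$.

\medskip\noindent\emph{Step 2: sending the rows to infinity.}
By weak compactness in $L^2(\mu)$, there is an infinite set $N\subset\mathbb N$ along which, for every $s\in A$, the indicator functions $\mathbf 1[\xi_i=s]$ converge weakly to a function $h_s$ with $0\le h_s\le1$. For $0\le r\le n$ and $i_1<\dots<i_r$ in $N$, consider the function
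\begin{equation}\label{eq:limit}
(s_1,\dots,s_n)\ \longmapsto\ \int\prod_{a\le r}\mathbf 1[\xi_{i_a}=s_a]\ \prod_{a>r}h_{s_a}\ \dd\mu .
\end{equation}
For $r=n$ it lies in $\cO'$ by Step 1. If $i_r\to\infty$ in $N$ with the other indices fixed, it converges to the function \eqref{eq:limit} with $r-1$ in place of $r$. As $\cO'$ is closed, downward induction on $r$ shows that $\cO'$ contains
\[
(s_1,\dots,s_n)\longmapsto\int h_{s_1}\cdots h_{s_n}\,\dd\mu ,
\]
and this distribution is symmetric.
\end{proof}

\section{Proof of Theorem \ref{thm:forms}}

We may assume that $P,Q\ne0$. We first treat the powers of $P$. Let $x\in\cM_0$ be such that $X(x)$ is permutation invariant, as provided by Lemma~\ref{lem:symmetric}. The marginal of $X(x)$ on $\cH_j^{\ot n}$ is $x_j/\tr x_j$, so each $x_j$ is permutation invariant. In other words, $x_j$ belongs to the symmetric subspace of the Hilbert space $\bL(\cH_j)^{\ot n}$.

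With $d_j=\dim\cH_j$, this subspace has dimension $N_j\le(n+1)^{d_j^2}$. The orthogonal projection onto it is $N_j\int|a^{\ot n}\rangle\langle a^{\ot n}|\,\dd a$, where $a$ is uniformly distributed on the unit sphere of $\bL(\cH_j)$; see \cite{Harrow}. Thus
\[
x_j=N_j\int\langle a^{\ot n},x_j\rangle\,a^{\ot n}\,\dd a,\qquad|\langle a^{\ot n},x_j\rangle|\le1 .
\]
Since $f(a_1^{\ot n},\dots,a_k^{\ot n})=f_P(a_1,\dots,a_k)^n$, multilinearity gives
\begin{equation}\label{eq:poly}
\|f_{P^{\ot n}}\|=|f(x)|\le(n+1)^c\,\|f_P\|^n,\qquad c=\sum_jd_j^2 .
\end{equation}
This holds for every $n$. Applying it with $2n$ in place of $n$, we find
\[
\|f_{P\ot P}\|^n\le\|f_{P^{\ot2n}}\|\le(2n+1)^c\,\|f_P\|^{2n}.
\]
Taking $n$th roots and letting $n\to\infty$ yields $\|f_{P\ot P}\|=\|f_P\|^2$.

Next, $\ol P=P^T$, and so $\ol{f_P}(x_1,\dots,x_k)=f_P(x_1^T,\dots,x_k^T)$. Transposition is a unitary operator on the Hilbert space $\bL(\cH_j)$. Therefore
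\[
\|f_P\|_D^2=\|f_P\ot\ol{f_P}\|=\|f_P\ot f_P\|=\|f_P\|^2 ,
\]
and the same holds for $Q$. Lemma~\ref{lem:CS} now gives $\|f_{P\ot Q}\|\le\|f_P\|\|f_Q\|$. The reverse inequality follows from product arguments.

Finally, by \eqref{eq:double} we have $T\ot\ol T=f_P$ and $S\ot\ol S=f_Q$ with $P,Q\ge0$. Reordering tensor factors,
\[
\|T\ot S\|_D^2=\|f_P\ot f_Q\|=\|f_P\|\|f_Q\|=\|T\|_D^2\|S\|_D^2 .\tag*{$\Box$}
\]

\section{Proof of Theorem \ref{thm:norm}}

The operation \eqref{eq:hat} commutes with conjugation and with tensor products, so we may assume that all weights are identity matrices. The adjoint $\Phi^*$ is completely positive and satisfies $\|\Phi\|_{q\to p}=\|\Phi^*\|_{p'\to q'}$. Taking adjoints also commutes with conjugation and tensor products, so we may assume that $q\in\{1,2\}$. The case $p=\infty$ follows from finite $p$ by taking a limit. Let then $p\ge2$ be an integer.

For $q=2$ define a $p$-linear form on the Hilbert space of input matrices by
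\[
T_\Phi(x_1,\dots,x_p)=\tr\big[\Phi(x_1)\cdots\Phi(x_p)\big].
\]
For $q=1$ define a $2p$-linear form on input vectors by
\[
T_\Phi(u_1,v_1,\dots,u_p,v_p)=\tr\big[\Phi(u_1v_1^T)\cdots\Phi(u_pv_p^T)\big].
\]
In both cases H\"older's inequality gives $\|T_\Phi\|\le\|\Phi\|_{q\to p}^p$.

Conversely, $\|\Phi\|_{q\to p}$ is attained at some $x\ge0$ with $\|x\|_q=1$. When $q=1$, convexity allows us to take $x=uu^*=u\,\ol u^{\,T}$. Since $\Phi(x)\ge0$, we have $\tr\Phi(x)^p=\|\Phi(x)\|_p^p$, and this number is a value of $T_\Phi$ at unit vectors. Hence
\[
\|T_\Phi\|=\|\Phi\|_{q\to p}^p
\]
for every completely positive $\Phi$.

Evaluating on product arguments shows that $T_{\Phi\ot\Psi}=T_\Phi\ot T_\Psi$, and the definitions give $T_{\ol\Phi}=\ol{T_\Phi}$. Thus $\|T_\Phi\|_D=\|\Phi\|_{D,\,q\to p}^p$, and \eqref{eq:mult} follows from Theorem~\ref{thm:forms} by induction on $n$. The first consequence holds because the doubled norm dominates the norm. The second is the square of \eqref{eq:mult} when all $\Phi_i$ equal $\Phi$. \hfill$\Box$

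\section{Proof of Theorem \ref{thm:time}}

By Theorem~\ref{thm:norm}, for every $t\ge0$,
\[
\|e^{-t\cL}\|_{2\to p}^2\le\|e^{-t\cL^D}\|_{2\to p}=\prod_i\|e^{-t\cL_i^D}\|_{2\to p}.
\]
Each factor on the right is at least $1$ and is non-increasing in $t$. So the product is at most $1$ exactly when every factor is. This proves the first statement.

If $\cL_0$ is real, then $\cL_0^D=\cL_0\boxplus\cL_0$, and so $t_p(\cL_0^{\boxplus n})\le t_p(\cL_0\boxplus\cL_0)$. For $n\ge2$, the reverse inequality follows from inputs of the form $X\ot I$, with $X$ acting on two factors. \hfill$\Box$

\section{Proof of Theorem \ref{thm:LS}}

\subsection{Proof of (i)}

Replacing $X$ by $X\ot I$ changes neither the entropy nor the Dirichlet form. So adding factors to a product cannot increase its LS constant. This gives $\alpha(\cL^D)\le\alpha(\cL)$ and $\alpha(\cL^D)\le\alpha_D$.

Let $t_0=(\ln2)/(4\alpha_D)$. By \eqref{eq:gross}, $\|e^{-t_0\cL_i^D}\|_{2\to3}\le1$ for each $i$. By Theorem~\ref{thm:norm}, $\|e^{-t_0\cL^D}\|_{2\to3}\le1$. Lemma~\ref{lem:stein} in the Appendix now yields
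\[
\alpha(\cL^D)\ge\frac1{6t_0}=\kappa\,\alpha_D .
\]

\subsection{Proof of (ii)}

The first statement is \eqref{eq:gross} combined with $\alpha(\cL)\ge\kappa\alpha_D$. Suppose now that $q'$ and $p$ are integers, so that $q\le2\le p$. Put
\[
t_1=\frac1{4\alpha_D}\ln\frac1{q-1},\qquad t_2=\frac1{4\alpha_D}\ln(p-1).
\]
By \eqref{eq:gross}, $\|e^{-t_1\cL_i^D}\|_{q\to2}\le1$ and $\|e^{-t_2\cL_i^D}\|_{2\to p}\le1$ for each $i$. The pairs $(q,2)$ and $(2,p)$ are admissible, so Theorem~\ref{thm:norm} gives the same two bounds with $\cL$ in place of $\cL_i^D$. Composing them, we get $\|e^{-t\cL}\|_{q\to p}\le1$ for $t=t_1+t_2$, and hence for all larger $t$. \hfill$\Box$

\section{Proof of Theorem \ref{thm:OH}}

Let $Z=\sum_\bi T_\bi X_{1i_1}\ot\dots\ot X_{ki_k}$ and $K_j=\sum_iX_{ji}\ot\ol{X_{ji}}$, with $\|K_j\|_\infty\le1$. For an integer $\ell\ge1$ define vectors $v_j\in E_j^{\ot2\ell}$ by
\[
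v_j(a_1,\dots,a_{2\ell})=\tr\big(X_{ja_1}^*X_{ja_2}\cdots X_{ja_{2\ell-1}}^*X_{ja_{2\ell}}\big).
\]
Then $\|v_j\|^2=\tr(K_j^*K_j)^\ell\le c_j^2$, where $c_j$ is the number of columns of the matrices $X_{ji}$. Expanding the trace and using Theorem~\ref{thm:forms},
\[
\|Z\|_\infty^{2\ell}\le\tr(Z^*Z)^\ell=(\ol T\ot T)^{\ot\ell}(v_1,\dots,v_k)\le\|T\|_D^{2\ell}\,c_1\cdots c_k .
\]
Letting $\ell\to\infty$ gives $\|Z\|_\infty\le\|T\|_D$.

For the converse we may assume that $T\ne0$. By \eqref{eq:double} and Lemma~\ref{lem:positive} with $n=1$, the norm of $T\ot\ol T$ is attained at positive semidefinite matrices $x_j$ with $\|x_j\|_2=1$. Choose column vectors $X_{ji}$ whose Gram matrices are given by $X_{ji'}^*X_{ji}=x_j(i,i')$. Then $K_j$ and $Z$ are column vectors, and
\[
\|K_j\|_\infty^2=\|x_j\|_2^2=1,\qquad
\|Z\|_\infty^2=(T\ot\ol T)(x_1,\dots,x_k)=\|T\|_D^2 .\tag*{$\Box$}
\]

\appendix
\section{From one contraction to the LS inequality}

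The following lemma is known \cite{DS,TPK,DGOYZ}. We include the proof to fix the constant.

\begin{lemma}\label{lem:stein}
Let $\cL$ be a generator which is self-adjoint for $\langle\cdot,\cdot\rangle_\sigma$. If $\|e^{-t_0\cL}\|_{2\to3}\le1$ for some $t_0>0$, then $\alpha(\cL)\ge1/(6t_0)$.
\end{lemma}

\begin{proof}
On the strip $0\le\operatorname{Re}z\le1$ put $h(z)=\frac12-\frac z6$,  and consider the bounded analytic family
\[
\Psi_z(X)=\sigma^{h(z)/2}\;e^{-zt_0\cL}\big(\sigma^{-1/4}X\sigma^{-1/4}\big)\;\sigma^{h(z)/2}.
\]
For real $y$, the map $e^{-iyt_0\cL}$ preserves $\|\cdot\|_{2,\sigma}$, and the matrix $\sigma^{iy}$ is unitary. So in the unweighted Schatten norms, $\Psi_{iy}$ is a contraction from exponent $2$ to $2$, and $\Psi_{1+iy}$ is a contraction from $2$ to $3$. Stein's interpolation theorem gives
\begin{equation}\label{eq:interp}
\|e^{-st_0\cL}X\|_{1/h(s),\,\sigma}\le\|X\|_{2,\sigma},\qquad0\le s\le1 .
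\end{equation}

Let $X>0$ with $\|X\|_{2,\sigma}=1$. For $A_p=\sigma^{1/2p}X\sigma^{1/2p}$ we have
\[
\frac{\dd}{\dd p}\tr A_p^p=\frac1p\tr A_p^p\big(\ln A_p^p-\ln\sigma\big),
\]
so the derivative of $\|X\|_{p,\sigma}$ with respect to $1/p$ equals $-\Ent(X)$ at $p=2$. The derivative of $\|e^{-t\cL}X\|_{2,\sigma}$ at $t=0$ is $-\mathcal E(X)$. The left side of \eqref{eq:interp} is smooth near $s=0$, where equality holds. Its derivative there is therefore nonpositive:
\[
\tfrac16\Ent(X)-t_0\,\mathcal E(X)\le0 .\qedhere
\]
\end{proof}

\end{document}
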